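\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\om}[1]{\Omega\mathcal M_{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bB}{\overline B}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\nh}{\text{\rm non-hyp}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\arraystretch}{1.25}

\title[Residues and non-varying sums of Lyapunov exponents]
{Residues and non-varying sums of Lyapunov exponents in low genus}
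\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and M\"oller on varying and
non-varying sums of Lyapunov exponents in genus three, four and five. The sum
is read off from a determinant of Taylor coefficients at the zeros of the
differential. In a non-varying stratum the residue theorem shows that this
determinant vanishes nowhere, at smooth and at nodal curves alike. The other
strata are shown to vary by calculations that can be done by hand.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every stratum of Abelian differentials contains infinitely many Teichm\"uller
curves $C$, and each has its own sum $L(C)$ of non-negative Lyapunov exponents.
Kontsevich and Zorich noticed in experiments that in some small strata this
number does not depend on $C$. Chen and M\"oller \cite{CM} turned the
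observation into a theorem. The purpose of this paper is to prove that theorem
by more elementary means.

Call a connected component of a stratum $\om g(m_1,\dots,m_k)$
\emph{non-varying} if $L(C)$ equals the sum of exponents of the Masur--Veech
measure for each Teichm\"uller curve $C$ in it. Otherwise call it
\emph{varying}. We prove the following three statements.

\begin{theorem}\label{thm:3}
In genus three, every component other than $\om3(1,1,1,1)$ is non-varying.

In $\om3(1,1,1,1)$ the sum varies and is at most $2$. It equals $2$ for the
Teichm\"uller curves in the hyperelliptic locus, among them the unramified
double covers of genus two surfaces. It also equals $2$ for some Teichm\"uller
curve outside that locus.
\end{theorem}

\begin{theorem}\label{thm:4}
In genus four, the hyperelliptic components and the components $(6)^\even$,
$(6)^\odd$, $(5,1)$, $(4,2)^\even$, $(4,2)^\odd$, $(3,3)^\nh$, $(3,2,1)$ and
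$(2,2,2)^\odd$ are non-varying.

In every other component the sum varies and is at most $5/2$.
\end{theorem}

\begin{theorem}\label{thm:5}
In genus five, the hyperelliptic components and the components $(8)^\even$,
$(8)^\odd$, $(6,2)^\odd$ and $(5,3)$ are non-varying.

In every other component the sum varies.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{CM}, together with the cases
$(4,2)^\even$, $(4,2)^\odd$ and $(6,2)^\odd$, which were left open there and
settled by Yu and Zuo \cite{YZ1}.

Two proofs of the non-varying statements are known. In \cite{CM} one finds, for
each stratum, a divisor of known class on a moduli space of curves and shows
that Teichm\"uller curves miss it. In \cite{YZ1} the divisors are replaced by
filtrations of the Hodge bundle. This requires the dimensions of certain linear
systems on all fibers, including the singular ones. They are obtained from
Clifford's theorem for stable curves and from the boundary analysis of
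\cite{CM}, which for $(8)^\even$ involves canonical curves on cubic scrolls.

Our strategy is as follows. A choice of $g-1$ Taylor coefficients at the zeros
of $\omega$ gives a determinant on the compactified Teichm\"uller curve. If it
has no zeros, it computes $L(C)$. This step is the determinant of the
filtration of Yu and Zuo. The simplification lies in the next step. A zero of
the determinant produces a rational function with few poles, and a power or
product of such functions, multiplied by $\omega$, violates the residue
theorem. For example, let $\operatorname{div}\omega=5p_1+3p_2$. We must exclude
a non-constant $\varphi$ with poles bounded by $3p_1+p_2$. But one of
\[
\varphi^2\omega,\quad \varphi^3\omega,\quad \varphi^4\omega,\quad \varphi^6\omega
\]
would have a non-zero residue at exactly one of $p_1,p_2$. Hence
$L(C)=1+\frac16+\frac26+\frac36+\frac14=\frac94$. The argument takes no notice
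of nodes. Thus we need no divisor classes, no canonical models, no Clifford
theorem for singular curves and no list of degenerations.

In \cite{CM} the varying statements rest on computer calculations of
Siegel--Veech constants. We deduce them from closed formulas for double covers
\cite{EKZ} and for torus covers \cite{CMZ}. The same two kinds of covers are
used by Chen \cite{C26} to show that non-hyperelliptic components vary for
$g\ge6$; see also \cite{CL}. The upper bounds are proved by the method of
\cite{YZ2}.

Section~\ref{sec:back} fixes the background. Sections~\ref{sec:bd}
and~\ref{sec:det} contain the method for the non-varying strata.
Section~\ref{sec:cov} is needed only for the varying ones. The three theorems
are proved in Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5}.

\section{Background on strata and Lyapunov exponents}\label{sec:back}

\subsection{Connected components of strata}
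Let $g\ge3$ and $\mu=(m_1,\dots,m_k)$. For $(X,\omega)\in\om g(\mu)$ write
$Z=\operatorname{div}\omega=\sum m_ip_i$. We abbreviate $h^0(X,\cO_X(D))$ to
$h^0(D)$.

The components are classified in \cite{KZ}. The \emph{hyperelliptic components}
of $\om g(2g-2)$ and $\om g(g-1,g-1)$ are defined by $h^0(2p_1)=2$ and
$h^0(p_1+p_2)=2$, respectively. Apart from these, a stratum with a zero of odd
order has one component. A stratum with only even orders has one further
component for each parity of $h^0(Z/2)$, except that for $g=3$ only the odd one
occurs. In a non-hyperelliptic component the general curve is not
hyperelliptic. Square-tiled surfaces are dense up to scale, so such a component
contains a Teichm\"uller curve generated by a non-hyperelliptic surface.

\subsection{Teichm\"uller curves as families of stable curves}\label{sec:fam}
Let $C$ be a Teichm\"uller curve in $\om g(\mu)$. We use the standard
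description of its cusps \cite{Ma,Ve,Mo}. Near a cusp the flat surface is a
union of parallel cylinders. Approaching the cusp stretches and twists these
cylinders and changes nothing near the zeros. In the limit each cylinder is
replaced by two half-infinite cylinders, which form the branches of a node. In
the exponential coordinates $x,y$ on these branches,
\begin{equation}\label{eq:node}
\omega=a\,\frac{dx}{x}=-a\,\frac{dy}{y},\qquad a\neq0 .
\end{equation}
The nearby smooth surfaces are recovered by gluing the branches along equations
$xy=\text{const}\ne0$. Each irreducible component of the limit contains a zero
of $\omega$, since the cylinders are bounded by saddle connections.

After passing to a finite unramified cover $B\to C$ and compactifying, we thus
have a family of stable curves over $\bB$ with disjoint sections
$p_1,\dots,p_k$ avoiding the nodes. Its Hodge bundle $\cE$ has a line subbundle
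$\cL$ spanned by $\omega$. On \emph{every} fiber $X$, the form $\omega$ is a
section of the dualizing sheaf $\omega_X$ with divisor $Z=\sum m_ip_i$.

\subsection{Lyapunov exponents}
By the formula of Kontsevich and Forni \cite{Ko,Fo}, there is a bounded
continuous function $\Lambda$ on the area one locus such that the sum of
exponents of an ergodic $\SL_2(\RR)$-invariant probability measure $m$ is
$\int\Lambda\,dm$. For a Teichm\"uller curve the formula becomes
\begin{equation}\label{eq:deg}
L(C)=\frac{\deg\cE}{\deg\cL},\qquad \deg\cL=-\chi(B)/2>0,
\end{equation}
see \cite{BM,Mo}. The following known fact (cf.\ \cite[Appendix A]{C11}) allows
us to consider only Teichm\"uller curves from now on.

\begin{prop}
If $a\le L(C)\le b$ for all Teichm\"uller curves in a component, then the sum
for its Masur--Veech probability measure $m$ also lies in $[a,b]$.
\end{prop}

\begin{proof}
Let $\nu_N$ be the uniform probability measure on the square-tiled surfaces in
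the component with at most $N$ squares, rescaled to area one. These surfaces
are the lattice points in period coordinates, so $\nu_N\to m$ weakly
\cite{EO}. The measure $\nu_N$ is $\SL_2(\ZZ)$-invariant. The average of
$h_*\nu_N$ over $h\in\SL_2(\RR)/\SL_2(\ZZ)$ is a convex combination of the
invariant measures of Teichm\"uller curves. Hence
$\iint\Lambda(hx)\,d\nu_N(x)\,dh\in[a,b]$. By dominated convergence and the
invariance of $m$, this integral tends to $\int\Lambda\,dm$.
\end{proof}

\section{Teichm\"uller curves and their boundary points}\label{sec:bd}

From now on a \emph{fiber} is any fiber $X$ over $\bB$, smooth or not. A
\emph{function} on $X$ is a rational function that is regular away from the
$p_i$, in particular at the nodes. Since $X$ is connected, a function without
poles is constant.

\subsection{Residues}
For a function $\varphi$, the residues of $\varphi\omega$ at the two branches
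of a node cancel by \eqref{eq:node}. The residue theorem on the normalization
therefore gives
\begin{equation}\label{eq:res}
\sum_i\Res_{p_i}\varphi\omega=0 .
\end{equation}

\begin{lemma}\label{lem:res}
The following hold on every fiber.
\begin{enumerate}
\item[(a)] No function has a pole of order exactly $m_i+1$ at one point $p_i$
and of order at most $m_j$ at each other point $p_j$.
\item[(b)] Let $\varphi$ have polar divisor $\sum d_ip_i\ne0$. If the least of
the numbers $(m_i+1)/d_i$ with $d_i>0$ is an integer, then it is attained for
at least two indices $i$. In particular $h^0(p_i)=1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function as in (a), exactly one term of \eqref{eq:res} would be non-zero.
If the minimum in (b) were an integer $n$ attained only once, then $\varphi^n$
would contradict (a).
\end{proof}

For a single zero on a smooth curve, (a) is the classical fact that $2g-1$ is a
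Weierstrass gap.

\subsection{Taylor coefficients and parity}
Locally on $\bB$ choose a generator $\omega$ of $\cL$ and a fiber coordinate
$z$ at $p_i$ with $\omega=z^{m_i}dz$. Expand a section $\alpha$ of $\cE$ as
\[
\alpha=\sum_{j\ge1}c_{ij}(\alpha)\,z^{j-1}dz .
\]
Other choices only multiply $z$ by a unit on the base. So
$\alpha\mapsto c_{ij}(\alpha)(dz)^{\otimes j}$ is a well-defined homomorphism
$\cE\to\psi_i^{j}$, where $\psi_i$ is the cotangent line bundle along $p_i$.
For $j=m_i+1$ it restricts to an isomorphism $\cL\cong\psi_i^{m_i+1}$. Hence
\begin{equation}\label{eq:psi}
\deg\psi_i=\frac{\deg\cL}{m_i+1}.
\end{equation}
Let $\Sigma$ be the set of the $2g-2$ pairs $(i,j)$ with $1\le j\le m_i$. On
each fiber the common kernel of the $c_{ij}$ with $(i,j)\in\Sigma$ is
$\CC\omega$, because $\alpha/\omega$ has no poles for $\alpha$ in this kernel.

The next proof is Mumford's argument \cite{Mu}, which applies to nodal fibers
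without change.

\begin{lemma}\label{lem:par}
If all $m_i$ are even, then $h^0(Z/2)$ has the same parity on all fibers.
\end{lemma}

\begin{proof}
The image $V$ of $H^0(\omega_X)$ in $\CC^\Sigma$ has dimension $g-1$ and,
locally on $\bB$, varies continuously. Apply \eqref{eq:res} to
$(\alpha/\omega)^2$. This shows that $V$ is isotropic for the non-degenerate
quadratic form $\sum_{(i,j)\in\Sigma}c_{ij}\,c_{i,m_i+1-j}$. The subspace
$W=\{c_{ij}=0\text{ for }j\le m_i/2\}$ is also isotropic of dimension $g-1$,
and $h^0(Z/2)=1+\dim(V\cap W)$. The dimension of the intersection of two
maximal isotropic subspaces is locally constant modulo two.
\end{proof}

\subsection{Hyperelliptic fibers}
We need one fact from flat geometry. The idea of opening up the nodes
equivariantly is taken from \cite[Section 3.3]{CM}.

\begin{lemma}\label{lem:hyp}
Let $\mu=(2g-2)$ and $D=2p_1$, or let $\mu=(g-1,g-1)$ and $D=p_1+p_2$. If some
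fiber carries a function $\varphi$ with polar divisor $D$, then $C$ lies in the
hyperelliptic component.
\end{lemma}

\begin{proof}
For a smooth fiber this is the definition. Let the fiber be singular. Each of
its components contains a pole of $\varphi$, so $\varphi$ is a finite map of
degree two from the normalization to $\PP^1$. Let $\sigma$ exchange the sheets.
The two preimages of a node have the same image, so $\sigma$ exchanges them.
Hence the trace of $\omega$ is a form on $\PP^1$ with at most simple poles and
no residues. It is therefore zero, that is, $\sigma^*\omega=-\omega$.

By \eqref{eq:node}, after rescaling $x$, the involution $\sigma$ interchanges
the coordinates $x$ and $y$ at each node. It thus respects the equations
$xy=\text{const}$ and acts on the nearby smooth fibers. The quotient of each
neck is a disc, with coordinate $x+y$. So the quotient of a nearby fiber is
again a sphere, and $D$ is still a fiber of the quotient map.
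\end{proof}

\section{Lyapunov exponents and Taylor coefficients}\label{sec:det}

\subsection{The determinant}
Call a subset $T\subset\Sigma$ with $g-1$ elements \emph{independent} on a
fiber $X$ if the $c_{ij}$ with $(i,j)\in T$ are linearly independent on
$H^0(\omega_X)$. Equivalently, their common kernel is $\CC\omega$. Put
\[
w(T)=1+\sum_{(i,j)\in T}\frac{j}{m_i+1}.
\]

\begin{prop}\label{prop:det}
If $T$ is independent on some fiber, then $L(C)\le w(T)$. If $T$ is independent
on every fiber, then $L(C)=w(T)$.
\end{prop}

\begin{proof}
Consider the determinant of $\cE/\cL\to\bigoplus_{(i,j)\in T}\psi_i^j$. By
\eqref{eq:deg} and \eqref{eq:psi} it is a section of a line bundle of degree
$(w(T)-L(C))\deg\cL$. It vanishes exactly where $T$ is not independent.
\end{proof}

\begin{cor}\label{cor:A}
Let $A=\sum a_ip_i$ have degree $g-1$, with $0\le a_i\le m_i$. Then
\[
L(C)=1+\sum_i\frac{a_i(a_i+1)}{2(m_i+1)}
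\]
under any one of the following conditions.
\begin{enumerate}
\item[(a)] $h^0(A)=1$ on every fiber.
\item[(b)] The $g-1$ numbers $(m_i+1)/d$ with $1\le d\le a_i$ are distinct
integers.
\item[(c)] $A=Z/2$, the parity is odd, and $h^0(A)\le2$ on every fiber.
\end{enumerate}
\end{cor}

\begin{proof}
For $T=\{(i,j):j\le a_i\}$ the common kernel is $H^0(\omega_X(-A))$. It has
dimension $h^0(A)$ by Riemann--Roch, so (a) gives the formula. Condition (b)
implies (a) by Lemma~\ref{lem:res}(b). Condition (c) implies (a) by
Lemma~\ref{lem:par}.
\end{proof}

\subsection{Hyperelliptic and minimal strata}
Suppose that every fiber carries sections of $\omega_X$ vanishing at $p_1$ to
the exact orders $j-1$, for $j$ in a fixed set $J\subset\{1,\dots,m_1\}$ with
$g-1$ elements. Then $\{1\}\times J$ is independent on every fiber, since the
matrix of coefficients is triangular. Hence
\begin{equation}\label{eq:J}
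L(C)=1+\frac1{m_1+1}\sum_{j\in J}j .
\end{equation}
The first application recovers a result of \cite{EKZ}.

\begin{prop}\label{prop:hyp}
We have $L(C)=g^2/(2g-1)$ in $\om g(2g-2)^\hyp$ and $L(C)=(g+1)/2$ in
$\om g(g-1,g-1)^\hyp$.
\end{prop}

\begin{proof}
Let $D$ be as in Lemma~\ref{lem:hyp}. By semicontinuity $h^0(D)\ge2$ on every
fiber. Since $h^0(p_i)=1$, there is a function $\varphi$ with polar divisor
$D$. The forms $\varphi\omega,\dots,\varphi^{g-1}\omega$ give \eqref{eq:J} with
$J=\{1,3,\dots,2g-3\}$ and $J=\{1,2,\dots,g-1\}$, respectively.
\end{proof}

\begin{prop}\label{prop:min}
Let $g\le5$ and let $C$ lie in a non-hyperelliptic component of $\om g(2g-2)$.
Then \eqref{eq:J} holds with $J=\{1,\dots,g-2,g-1\}$ in the odd case and with
$J=\{1,\dots,g-2,g\}$ in the even case.
\end{prop}

\begin{proof}
On any fiber $h^0(Z)=g$. So exactly $g-1$ of the numbers $1,\dots,2g-2$ occur
as pole orders of functions. By Lemma~\ref{lem:res}(a), no sum of pole orders
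equals $2g-1$. Thus exactly one number occurs from each pair $\{s,2g-1-s\}$.
Moreover $1$ does not occur, and neither does $3$ if $g=5$. By
Lemma~\ref{lem:hyp}, $2$ does not occur.

The pole orders are therefore $g+1,\dots,2g-2$ together with either $g$ or
$g-1$. In the first case $h^0(Z/2)=1$ and in the second $h^0(Z/2)=2$. By
Lemma~\ref{lem:par} the same case holds on all fibers. Finally, a function with
pole order $s$ contributes $j=2g-1-s$ to $J$.
\end{proof}

\subsection{Upper bounds}
List the pairs in $\Sigma$ so that the numbers $j/(m_i+1)$ form a
non-decreasing sequence $w_1\le\dots\le w_{2g-2}$. The following bounds are due
to Yu and Zuo \cite{YZ2}.

\begin{prop}\label{prop:up}
Every Teichm\"uller curve satisfies $L(C)\le(g+1)/2$. If it is generated by a
non-hyperelliptic surface, then
\begin{equation}\label{eq:nh}
L(C)\le1+w_1+(w_2+w_4+\dots+w_{2g-4}).
\end{equation}
\end{prop}

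\begin{proof}
Work on the generating surface, which is smooth. The first $l$ coefficients in
the list express vanishing along a divisor $A_l\le Z$ of degree $l$. By
Riemann--Roch and Clifford's theorem their rank is $l+1-h^0(A_l)\ge l/2$. Go
through the list and keep each coefficient that is independent of the previous
ones. This gives an independent set $T$ whose $r$-th element has position at
most $2r-1$. Hence
\[
L(C)\le1+w_1+w_3+\dots+w_{2g-3}\le1+\frac12\sum_lw_l=\frac{g+1}2 .
\]
On a non-hyperelliptic curve Clifford's inequality is strict for $0<l<2g-2$.
The $r$-th element then has position at most $2r-2$ for $r\ge2$, which gives
\eqref{eq:nh}.
\end{proof}

\section{Covering constructions}\label{sec:cov}

\subsection{Double covers}
Let $(Y,q)$ be a quadratic differential, not a square, with singularities of
orders $d_j\ge-1$. On its canonical double cover $\pi:X\to Y$ we have
$\pi^*q=\omega^2$. An odd $d_j$ gives one point of order $d_j+1$ of $\omega$,
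and an even $d_j$ gives two points of order $d_j/2$. Every non-empty stratum of
quadratic differentials contains Teichm\"uller curves, generated by pillowcase
covers. For the corresponding curves $C$ of double covers,
\cite[Theorem 2]{EKZ} gives
\begin{equation}\label{eq:dbl}
L(C)=2L^++\frac14\sum_{d_j\text{ odd}}\frac1{d_j+2}.
\end{equation}
Here $L^+\ge0$ is the sum of the non-negative exponents of $H^1(Y)$. It
vanishes if the curve $Y$ does not vary.

Take first $Y=\PP^1$. Any division of the zeros of $\omega$ into conjugate
pairs of equal order and fixed zeros of even order can be realized, and
\eqref{eq:dbl} becomes
\begin{equation}\label{eq:hyp}
L(C)=\frac{g+1}2-\frac14\sum_{p_i\text{ fixed}}\frac{m_i}{m_i+1}.
\end{equation}
If all $m_i$ are even, then $h^0(Z/2)-1$ is the largest number of fibers of
$\pi$ whose sum is contained in $Z/2$. This determines the parity.

Next we use covers of the pillowcase branched over only three corners, a known
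source of zero exponents (cf.\ \cite{GH}). The first example below is the one
of Forni and Matheus \cite{FM}.

\begin{prop}\label{prop:bi}
There are Teichm\"uller curves with $L(C)=1$ in $\om4(2,2,2)$, with $L(C)=8/5$
in $\om5(4,4)^\even$, with $L(C)=9/5$ in $\om5(4,2,2)^\even$ and with $L(C)=2$
in $\om5(2,2,2,2)^\even$. There is also one with $L(C)\ge2$ in
$\om5(4,4)^\even$.
\end{prop}

\begin{proof}
Let $\beta:Y\to\PP^1$ be the cover of degree $n$, branched over $0,1,\infty$,
with the following monodromy. In each case $Y$ has genus one.
\[
\begin{array}{c|c|c|c|c}
\sigma_0&\sigma_1&\text{ramification}&\mu&L(C)\\ \hline
(123)&(123)&(3),(3),(3)&(2,2,2)&1\\
(12345)&(13)(24)&(5),(2,2,1),(5)&(4,4)&8/5\\
(123456)&(13)(24)(56)&(6),(2,2,2),(5,1)&(4,2,2)&9/5\\
(123456)&(13)(24)&(6),(2,2,1,1),(6)&(2,2,2,2)&2
\end{array}
\]
Let $q$ be the pullback of $dx^2/(x(x-1)(x-t))$. It has $n$ simple poles over
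$t$, and order $e-2$ at a point of index $e$ over $0,1,\infty$. Its
Teichm\"uller curve is traced out by varying $t$, so $Y$ is constant and
$L^+=0$. Now \eqref{eq:dbl} gives the last column.

For the final assertion choose distinct points on an elliptic curve $Y$ with
$8y_0\sim y_1+\dots+y_8$. This shows that the stratum of quadratic
differentials of type $(8,-1^8)$ is non-empty. Its Teichm\"uller curves give
curves in $\om5(4,4)$ with $L(C)\ge2$ by \eqref{eq:dbl}.

In all four examples of genus five, $Z/2=\pi^*D$ for a divisor $D$ of degree
two on $Y$. Moreover $\pi_*\cO_X=\cO_Y\oplus\cO_Y(-R)$ with $\deg R=4$. Hence
$h^0(Z/2)=h^0(D)+h^0(D-R)=2$, and the parity is even.
\end{proof}

\subsection{Torus covers}
Put $\kappa_\mu=\frac1{12}\sum m_i(m_i+2)/(m_i+1)$. For the Teichm\"uller curve
of a square-tiled surface, \cite[Theorems 1 and 4]{EKZ} state that
\begin{equation}\label{eq:ekz}
L(C)-\kappa_\mu=\text{the average over the $\SL_2(\ZZ)$-orbit of }
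\sum\frac{\text{height}}{\text{circumference}},
\end{equation}
where the sum runs over the horizontal cylinders.

Let $K_1,\dots,K_s$ be conjugacy classes in $S_d$. We denote a class by its
non-trivial cycle lengths. For a partition $\lambda$ of $d$ with character
$\chi_\lambda$ put
\[
\ve_\lambda=\prod_{i=1}^s\frac{\chi_\lambda(K_i)}{\chi_\lambda(1)},\qquad
H(\lambda)=\sum_{\text{boxes of }\lambda}\frac1{(\text{hook length})^2},\qquad
\bar c=\frac{\sum_\lambda\ve_\lambda H(\lambda)}{\sum_\lambda\ve_\lambda}.
\]
The next formula comes from \cite{CMZ}. We include a proof of the version we
need.

\begin{prop}\label{prop:tor}
Suppose that $\sum\ve_\lambda\ne0$ and that all torus covers with ramification
$K_1,\dots,K_s$ are connected. Let $\om g(\mu)$ be the stratum containing them.
Then $\kappa_\mu+\bar c$ is a convex combination of numbers $L(C)$ for
Teichm\"uller curves $C$ in $\om g(\mu)$.
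\end{prop}

\begin{proof}
Fix $N$ with $N^2\ge s$. Consider all such covers of the square torus whose
branch points are distinct $N$-torsion points, each weighted by
$1/|\mathrm{Aut}|$. They are square-tiled and $\SL_2(\ZZ)$ permutes them. By
\eqref{eq:ekz} it suffices to show that the average of
$\sum\text{height}/\text{circumference}$ over these covers is $\bar c$.

The horizontal circles through the $N$-torsion points cut the torus into $N$
strips. A strip with monodromy $\alpha$ contributes $S(\alpha)/N$, where
$S(\alpha)$ is the sum of the reciprocals of all cycle lengths of $\alpha$. For
a fixed strip and fixed branch points, the covers correspond to the solutions
of $[\alpha,\beta]\gamma_1\cdots\gamma_s=1$ with $\gamma_i\in K_i$, up to
conjugation. So we need the average of $S(\alpha)$ over all solutions.

By the Frobenius formula, the number of solutions with given $\alpha$ is
$\prod|K_i|\cdot\sum_\lambda\ve_\lambda\chi_\lambda(\alpha)^2$. Since
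$\sum_\alpha\chi_\lambda(\alpha)^2=d!$, it remains to see that
$\sum_\alpha S(\alpha)\chi_\lambda(\alpha)^2=d!\,H(\lambda)$. Let $\gamma$ be
an $e$-cycle. The cycles of length $e$ contribute
\[
\frac1e\cdot\frac{d!}{e\,(d-e)!}\sum_{\alpha'\in S_{d-e}}
\chi_\lambda(\gamma\alpha')^2
=\frac{d!}{e^2}\cdot\#\{\text{hooks of length $e$ in }\lambda\},
\]
by the Murnaghan--Nakayama rule and the orthogonality of characters.
\end{proof}

The covers are connected if some $K_i$ consists of $d$-cycles. They are also
connected if some $K_i$ consists of $(d-1)$-cycles and another has no fixed
points. All our examples but one are of these two kinds.

Conjugate partitions have equal $H$, and they have equal $\ve$ because the
product of the signs of the $K_i$ is $1$. In our examples self-conjugate
partitions have $\ve=0$. So we sum over one partition from each conjugate pair,
and we always have $\ve_{(d)}=1$. If $d=2$ or $3$ and some $K_i$ consists of
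transpositions, nothing else contributes, and $\bar c=H(d)$. We record the
values of $H$ needed for $d\le6$.
\[
\begin{array}{c|cccccccccc}
\lambda&(2)&(3)&(4)&(3,1)&(5)&(3,2)&(6)&(5,1)&(4,2)&(4,1,1)\\ \hline
H&\frac54&\frac{49}{36}&\frac{205}{144}&\frac{37}{16}&\frac{5269}{3600}&
\frac{349}{144}&\frac{5369}{3600}&\frac{353}{144}&\frac{1041}{400}&\frac{95}{36}
\end{array}
\]

\section{Genus three}\label{sec:3}

\subsection{The non-varying strata}
The sums are as follows.
\[
\begin{array}{c|cccccc}
&(4)^\hyp&(2,2)^\hyp&(4)^\odd&(3,1)&(2,1,1)&(2,2)^\odd\\ \hline
L&9/5&2&8/5&7/4&11/6&5/3
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:3}, non-varying cases]
The first three columns are Propositions~\ref{prop:hyp} and~\ref{prop:min}.

For $(3,1)$ apply Corollary~\ref{cor:A}(b) with $A=2p_1$. The integers are
$4,2$. For $(2,1,1)$ apply it with $A=p_1+p_2$. The integers are $3,2$.

For $(2,2)^\odd$ we have $h^0(p_1+p_2)\le h^0(p_1)+1=2$, so
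Corollary~\ref{cor:A}(c) applies.
\end{proof}

\subsection{Varying sum in the stratum $\om3(1,1,1,1)$}

\begin{proof}[Proof of Theorem~\ref{thm:3}, principal stratum]
The bound $L(C)\le2$ is Proposition~\ref{prop:up}. In the hyperelliptic locus
$L(C)=2$ by \eqref{eq:hyp}. An unramified double cover of a genus two curve is
obtained from an equation $y^2=P(x)Q(x)$ with $\deg Q=2$ by adjoining
$\sqrt Q$. It is a double cover of the conic $v^2=Q(x)$, hence hyperelliptic.
Proposition~\ref{prop:tor} with $d=2$ gives the average $\frac12+\frac54\ne2$,
so the sum varies.

It remains to find a non-hyperelliptic example with $L(C)=2$. Ours is modeled
on the nine-square surface in \cite{CM}. Let $I,J\in\SL_2(\mathbb F_3)$
generate the quaternion group $Q_8$, and let $0\ne b\in\mathbb F_3^2$. Take
nine squares indexed by $\mathbb F_3^2$, with right and upper neighbors given
by
\[
r(v)=Iv,\qquad u(v)=b+J(v-b).
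\]
Put $G=\langle r,u\rangle$ and $t=u^2r^2$. Then $t$, $rtr^{-1}$ and $utu^{-1}$
are the translations by $2b$, $2Ib$ and $2Jb$. Elements of order four in $Q_8$
have no eigenvector over $\mathbb F_3$, so $Ib,Jb$ is a basis. Thus $G$
contains all translations and the surface is connected.

An element of $G$ with non-trivial linear part has a fixed point. So it has the
cycle type of its linear part, which is $(2,2,2,2,1)$ for $-1$ and $(4,4,1)$
otherwise. The commutator of $r$ and $u$ has linear part $-1$, so the surface
lies in $\om3(1,1,1,1)$. Each surface in its $\SL_2(\ZZ)$-orbit is given by two
generators of $G$. Their linear parts generate $Q_8$ and hence have order four.
By \eqref{eq:ekz},
\[
L(C)=\tfrac12+\bigl(\tfrac14+\tfrac14+1\bigr)=2 .
\]

A hyperelliptic involution would permute the squares, rotating them by $\pi$.
It would induce an automorphism of $G$ with $r\mapsto r^{-1}$ and
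$u\mapsto u^{-1}$. This automorphism fixes $t$. It inverts $rtr^{-1}$ and
$utu^{-1}$, hence it inverts all translations. Since $t$ has order three, this
is a contradiction.
\end{proof}

\section{Genus four}\label{sec:4}

\subsection{The non-varying strata}
The sums are as follows.
\begin{gather*}
\begin{array}{c|ccccc}
&(6)^\hyp&(3,3)^\hyp&(6)^\odd&(6)^\even&(5,1)\\ \hline
L&16/7&5/2&13/7&2&2
\end{array}\\[4pt]
\begin{array}{c|ccccc}
&(3,2,1)&(3,3)^\nh&(2,2,2)^\odd&(4,2)^\odd&(4,2)^\even\\ \hline
L&25/12&2&2&29/15&32/15
\end{array}
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:4}, non-varying cases]
The first four entries are Propositions~\ref{prop:hyp} and~\ref{prop:min}.

\emph{Cases $(5,1)$ and $(3,2,1)$.} Apply Corollary~\ref{cor:A}(b) with
$A=3p_1$ and $A=p_1+p_2+p_3$. The integers are $6,3,2$ and $4,3,2$,
respectively.

\emph{Case $(3,3)^\nh$.} Take $A=2p_1+p_2$. By Lemma~\ref{lem:res}(b), a
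non-constant function with poles bounded by $A$ has polar divisor $p_1+p_2$.
Lemma~\ref{lem:hyp} excludes this, so Corollary~\ref{cor:A}(a) applies.

\emph{Case $(2,2,2)^\odd$.} Suppose that $h^0(p_1+p_2+p_3)\ge3$ on some fiber.
Then there are non-constant functions $\varphi$ and $\varphi'$ with poles
bounded by $p_1+p_2$ and $p_2+p_3$. As $h^0(p_i)=1$, these are their polar
divisors. The function $\varphi^2\varphi'$ has a triple pole at $p_2$ and at
most double poles elsewhere, contradicting Lemma~\ref{lem:res}(a). So
Corollary~\ref{cor:A}(c) applies.

\emph{Case $(4,2)$.} Since $5\ne3$, Lemma~\ref{lem:res}(b) gives
$h^0(p_1+p_2)=1$. Hence $h^0(2p_1+p_2)\le2$, and Corollary~\ref{cor:A}(c)
settles the odd component.

In the even component, Lemma~\ref{lem:par} provides on each fiber a function
$\varphi$ with a double pole at $p_1$ and at most a simple pole at $p_2$. We
claim that $T=\{(1,1),(1,3),(2,1)\}$ is independent. If $f\omega$ lies in the
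common kernel, then the poles of $f$ are bounded by $3p_1+p_2$. A triple pole
at $p_1$ is excluded by Lemma~\ref{lem:res}(a) applied to $f\varphi$. A double
pole is then excluded by $c_{13}(f\omega)=0$. So $f$ has poles bounded by
$p_1+p_2$ and is constant. Thus $L(C)=w(T)=32/15$.
\end{proof}

\subsection{Varying sum in the remaining strata}

\begin{proof}[Proof of Theorem~\ref{thm:4}, varying cases]
The bound $5/2$ is Proposition~\ref{prop:up}. Six components remain. For five
of them we compare a hyperelliptic value \eqref{eq:hyp} with a smaller value,
bound or average. The torus covers have one branch point for each zero.
\[
\begin{array}{c|c|c|c|l}
&\text{fixed zeros}&\text{value \eqref{eq:hyp}}&\text{comparison}&
\text{source}\\ \hline
(4,1,1)&4&23/10&\le21/10&\text{\eqref{eq:nh}}\\
(2,2,2)^\even&2&7/3&1&\text{Proposition~\ref{prop:bi}}\\
(2,2,1,1)&\text{none}&5/2&\le13/6&\text{\eqref{eq:nh}}\\
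(2,1^4)&2&7/3&25/12&\text{Proposition~\ref{prop:tor}, }d=3\\
(1^6)&\text{none}&5/2&2&\text{Proposition~\ref{prop:tor}, }d=2
\end{array}
\]
Both curves in the second row have even parity, because the sum is always $2$
in $\om4(2,2,2)^\odd$.

For $(3,1,1,1)$ apply Proposition~\ref{prop:tor} twice with $d=4$. Only
$\lambda=(4)$ and $\lambda=(3,1)$ contribute. The classes $(4),(2),(2),(2)$
give $\ve_{(3,1)}=-1/81$ and the average $21/10$. The classes $(4),(2,2),(2)$
give $\ve_{(3,1)}=1/27$ and the average $15/7$. These are different.
\end{proof}

\section{Genus five}\label{sec:5}

\subsection{The non-varying strata}
The sums are as follows.
\[
\begin{array}{c|cccccc}
&(8)^\hyp&(4,4)^\hyp&(8)^\odd&(8)^\even&(5,3)&(6,2)^\odd\\ \hline
L&25/9&3&19/9&20/9&9/4&46/21
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:5}, non-varying cases]
The first four columns are Propositions~\ref{prop:hyp} and~\ref{prop:min}.

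\emph{Case $(5,3)$.} Apply Corollary~\ref{cor:A}(b) with $A=3p_1+p_2$. The
integers are $6,3,2,4$.

\emph{Case $(6,2)^\odd$.} Since $3<7/2$, Lemma~\ref{lem:res}(b) shows that a
function with poles bounded by $2p_1+p_2$ is regular at $p_2$. Hence
$h^0(2p_1+p_2)=h^0(2p_1)\le2$. Suppose that $h^0(3p_1+p_2)\ge3$. Then there is
a function $\varphi$ with polar divisor $2p_1$, and a function $\varphi'$ with
a triple pole at $p_1$ and at most a simple pole at $p_2$. The product
$\varphi^2\varphi'$ contradicts Lemma~\ref{lem:res}(a). So
Corollary~\ref{cor:A}(c) applies.
\end{proof}

There are $23$ further components. The next three subsections show that they
vary, which completes the proof of Theorem~\ref{thm:5}.

\subsection{Varying sum in strata containing double covers}
In nine components a hyperelliptic value exceeds the bound
$1+w_1+w_2+w_4+w_6$ of \eqref{eq:nh}. The parities are determined by the rule
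stated after \eqref{eq:hyp}.
\[
\begin{array}{c|c|c|c}
&\text{fixed zeros}&\text{value \eqref{eq:hyp}}&\text{bound \eqref{eq:nh}}\\ \hline
(6,2)^\even&6,2&55/21&53/21\\
(6,1,1)&6&39/14&5/2\\
(4,4)^\odd&4,4&13/5&12/5\\
(4,2,2)^\odd&4&14/5&13/5\\
(4,1^4)&4&14/5&13/5\\
(3,3,2)&2&17/6&8/3\\
(3,3,1,1)&\text{none}&3&5/2\\
(2,2,2,2)^\odd&\text{none}&3&8/3\\
(2,2,1^4)&\text{none}&3&8/3
\end{array}
\]
In six more, a hyperelliptic value exceeds a value or an average from
Section~\ref{sec:cov}.
\[
\begin{array}{c|c|c|c|l}
&\text{fixed zeros}&\text{value \eqref{eq:hyp}}&\text{comparison}&
\text{source}\\ \hline
(4,2,2)^\even&4,2,2&37/15&9/5&\text{Proposition~\ref{prop:bi}}\\
(2,2,2,2)^\even&2,2&8/3&2&\text{Proposition~\ref{prop:bi}}\\
(4,2,1,1)&4,2&79/30&2803/1200&\text{Proposition~\ref{prop:tor}, }d=5\\
(2,2,2,1,1)&2&17/6&41/18&\text{Proposition~\ref{prop:tor}, }d=3\\
(2,1^6)&2&17/6&7/3&\text{Proposition~\ref{prop:tor}, }d=3\\
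(1^8)&\text{none}&3&9/4&\text{Proposition~\ref{prop:tor}, }d=2
\end{array}
\]
For $d=5$ we used the classes $(5),(3),(2,2)$, for which $\bar c=H(5)$. For
$d=2,3$ there is one branch point for each zero. Finally, $\om5(4,4)^\even$
contains curves with $L(C)=8/5$ and with $L(C)\ge2$ by
Proposition~\ref{prop:bi}.

\subsection{Varying sum detected by torus covers}
Each of the following six strata is connected, and Proposition~\ref{prop:tor}
gives two different averages in it. We list all non-zero $\ve_\lambda$ with
$\lambda\ne(d)$, up to conjugation, and round $\bar c$ to four decimals.
\[
\begin{array}{c|c|l|l|c}
&d&\text{classes}&\ve_\lambda&\bar c\\ \hline
(5,2,1)&6&(6),(3),(2)&\ve_{(5,1)}=-\frac6{125},\ \ve_{(4,1,1)}=\frac1{500}&1.4455\\
&6&(6),(3,2)&\ve_{(4,1,1)}=-\frac1{100}&1.4798\\ \hline
(5,1^3)&6&(6),(2),(2),(2)&\ve_{(5,1)}=-\frac{27}{625},\ \ve_{(4,1,1)}=\frac1{1250}&1.4490\\
&6&(6),(2,2,2)&\ve_{(5,1)}=\frac1{25},\ \ve_{(4,1,1)}=-\frac1{50}&1.5065\\ \hline
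(4,3,1)&5&(5),(4),(2)&\text{none}&1.4636\\
&6&(5),(4,2)&\ve_{(4,2)}=-\frac1{81}&1.4775\\ \hline
(3,2,2,1)&4&(4),(3),(3),(2)&\text{none}&1.4236\\
&5&(4),(3),(3,2)&\ve_{(3,2)}=\frac1{125}&1.4712\\ \hline
(3,2,1^3)&4&(4),(3),(2),(2),(2)&\text{none}&1.4236\\
&5&(4),(3,2),(2,2)&\ve_{(3,2)}=-\frac1{125}&1.4559\\ \hline
(3,1^5)&4&(4),\ 5\times(2)&\ve_{(3,1)}=-\frac1{729}&1.4224\\
&4&(4),(2,2),\ 3\times(2)&\ve_{(3,1)}=\frac1{243}&1.4273
\end{array}
\]

\subsection{Varying sum in the stratum $\om5(7,1)$}
First take $d=8$ and the classes $(8),(2)$. Only hooks contribute.
\[
\begin{array}{c|cccc}
\lambda&(8)&(7,1)&(6,1,1)&(5,1,1,1)\\ \hline
\ve_\lambda&1&-5/49&1/49&-1/245\\
H(\lambda)&1.5274&2.5070&2.7292&2.8003
\end{array}
\]
This gives $\bar c=829/576\approx1.439$, in agreement with
\cite[Remark 3.4]{C26}.

Next take $d=10$ and the single class $(8,2)$. These covers are connected,
since by Riemann--Hurwitz no double cover of a torus has exactly one branch
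point. By the Murnaghan--Nakayama rule, $\chi_\lambda$ is $\pm1$ on this class
if $\lambda$ has a hook of length $8$, and it is zero otherwise. Up to
conjugation there are eight such partitions.
\begin{gather*}
\begin{array}{c|cccc}
\lambda&(10)&(9,1)&(8,2)&(7,3)\\ \hline
\ve_\lambda&1&-1/9&1/35&-1/75\\
H(\lambda)&1.5498&2.5374&2.7694&2.8485
\end{array}\\[4pt]
\begin{array}{c|cccc}
\lambda&(6,3,1)&(6,2,2)&(5,3,1,1)&(5,2,2,1)\\ \hline
\ve_\lambda&1/315&-1/225&-1/567&1/525\\
H(\lambda)&3.7570&3.0708&3.9081&3.8281
\end{array}
\end{gather*}
This gives $\bar c=2317/1600\approx1.448$. The two averages differ, so the sum
varies in $\om5(7,1)$. \qed

\end{document}
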